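\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\adj}{adj}
\newcommand{\pf}{\noindent Proof. }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\title{\bf Spectra of Real-Rooted Trigonometric Maps on $\mathbb R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
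\maketitle

\begin{abstract}
Let $P:\C^n\to\C^n$ be a trigonometric polynomial map whose roots are all real. We obtain three results about its divisor, the first two with no genericity assumption. First, the support of its Fourier transform is a locally finite union of affine subspaces of dimension less than $n$, in which the origin is isolated. Second, the divisor is a Fourier quasicrystal (FQ) if and only if the amoeba of the Zariski closure of the roots has no asymptotic direction in the plane determined by the frequencies. Real-rootedness alone therefore suffices for almost every group of frequencies, and we determine the exceptional groups. Third, Lawton and Tsikh asserted that the divisor is an FQ whenever $P$ is uniformly generic. We give counterexamples for all $n\ge2$, and show that their hypothesis does make the Fourier transform a purely atomic measure with tempered variation. Finally, we extend the criterion to any number of equations, which settles a question of Alon, Kummer, Kurasov and Vinzant.
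\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification: 52C23; 32A60; 32A27}

\tableofcontents

\section{Introduction}\label{sec1}

In 2020 Kurasov and Sarnak \cite{KS} obtained Fourier quasicrystals on $\R$ by restricting Lee--Yang polynomials to lines in a torus. In the same year Olevskii and Ulanovskii \cite{OU} showed that an FQ on $\R$ with unit weights is the divisor of a real-rooted trigonometric polynomial. In 2023 Alon, Cohen and Vinzant \cite{ACV} showed that each such polynomial comes from a Lee--Yang polynomial. On the line, real-rootedness thus always produces an FQ.

Meyer \cite{Meyer} gave examples in higher dimensions. In 2024 Lawton and Tsikh stated that the divisor of a real-rooted, uniformly generic system of $n$ trigonometric equations in $n$ variables is an FQ (\cite{LT}, Theorem 3). Later that year Alon, Kummer, Kurasov and Vinzant \cite{AKKV} constructed FQs on $\R^n$ as sections of Lee--Yang varieties and posed five questions. In 2026 Wei \cite{Wei} proved that the FQs with positive integer weights are exactly the sections of Lee--Yang cycles, and Alon and Kummer \cite{AK} classified the uniformly discrete case with unit weights.

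A Lee--Yang variety gives real roots for a whole open set of frequency matrices. The classification does not say what follows when a single system is known to be real-rooted. That is the subject of the theorem of Lawton and Tsikh. It is also the subject of Question (5) of \cite{AKKV}, which \cite{Wei} leaves aside: is the root set of every real-rooted system a section of a Lee--Yang variety?

This paper treats all real-rooted systems. Theorem \ref{thm1} shows that the spectrum of the divisor always has a gap at the origin and is always a locally finite union of proper affine subspaces. For $n=1$ these are points. For $n\ge2$ they can have any dimension up to $n-1$, even under uniform genericity, so Theorem 3 of \cite{LT} is false as stated. A counterexample is
\[
e^{2\pi \ii x_1}=1,\qquad (2+e^{2\pi \ii\sqrt2\,x_1})\,e^{2\pi \ii x_2}=1+2e^{2\pi \ii\sqrt2\,x_1}.
\]
Theorem \ref{thm2} replaces uniform genericity by a condition that is both necessary and sufficient for an FQ. Corollary \ref{groups} finds the groups of frequencies for which the condition is automatic. Theorem \ref{thm3} shows that under uniform genericity every property of an FQ holds except possibly discreteness of the spectrum. Theorem \ref{thm4} determines the systems, with any number of equations, for which Question (5) has a positive answer.

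Several ideas are borrowed. Expressing Fourier coefficients as integrals over a submanifold of a torus follows \cite{Lawton,AKKV}. Wei, and Alon and Kummer, used holonomic recurrences for these coefficients to bound a spectrum already known to be discrete. The equivalence of conditions 1 and 5 in Theorem \ref{thm2} is in substance contained in \cite{Wei}. Recurrences with linear factors for such integrals go back to Loeser and Sabbah \cite{LS}, and our homotopies are the residue homotopies of logarithmic de Rham theory, see \cite{EV}. Section \ref{sec5} uses a Noetherian argument in the spirit of \cite{BGT}. Section \ref{sec6} adapts the Kronecker--Jacobi interpolation formula with a Hefer determinant. The main new step is Proposition \ref{vanish}, which makes Fourier coefficients vanish without perturbing the frequencies. The proofs of the four theorems use no result from \cite{LT,Wei,AK}.

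\section{Preliminaries}\label{sec2}

\subsection{Notation and Conventions}

We write $e(t):=e^{2\pi\ii t}$, $\T:=\{z\in\C:|z|=1\}$ and $\C^{*m}:=(\C\setminus\{0\})^m$. The ball in $\R^n$ with center $x$ and radius $R$ is $B_n(x,R)$. For $w\in\C^m$, $z\in\C^{*m}$ and $k\in\Z^m$,
\[
\rho_m(w):=[e(w_1),\dots,e(w_m)]^T,\quad \Log z:=[\ln|z_1|,\dots,\ln|z_m|]^T,\quad z^k:=z_1^{k_1}\cdots z_m^{k_m}.
\]
A set is \emph{discrete} if it has no limit points. The Fourier transform is $\widehat f(\xi):=\int f(x)e(-x\cdot\xi)\,\dd x$, and $\langle\widehat\mu,f\rangle:=\langle\mu,\widehat f\,\rangle$. The \emph{spectrum} $\Sigma(\mu)$ is the closed support of $\widehat\mu$.

A \emph{crystalline measure} (CM) is a tempered Radon measure $\mu$ with discrete support such that $\widehat\mu$ is a Radon measure with discrete support. It is a \emph{Fourier quasicrystal} if $|\mu|$ and $|\widehat\mu|$ are tempered. A measure is \emph{translation bounded} if $\sup_x|\mu|(B_n(x,1))<\infty$.

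\subsection{Trigonometric Maps, Genericity and Amoebas}

Let $\mathcal T_n^r$ be the set of maps $P:\C^n\to\C^r$ whose components are finite linear combinations of the functions $e(\omega\cdot x)$, $\omega\in\R^n$. Let $\Omega(P)$ be the set of frequencies $\omega$ that occur and $\Lambda(P)$ the set of roots. We call $P$ \emph{real-rooted} if $\emptyset\ne\Lambda(P)\subset\R^n$.

Fix any finitely generated group $\Gamma\subset\R^n$ containing $\Omega(P)$. Let the rows of $M\in\R^{m\times n}$ be a basis of $\Gamma$, and put $\psi:=\rho_m\circ M$. Then $M^T:\Z^m\to\Gamma$ is bijective, $\psi(x)^k=e(M^Tk\cdot x)$, and $\psi(\R^n)$ is dense and equidistributed in $\T^m$. There is a unique Laurent polynomial map $Q$ with $P=Q\circ\psi$. Its set of roots in $\C^{*m}$ is $\Lambda(Q)$.

If $P$ is real-rooted then $M$ has rank $n$, since $\Lambda(P)$ contains no complex line. We put $d:=m-n$. When $d=0$ the roots are periodic and all our theorems reduce to the Poisson summation formula, so we assume $d\ge1$.

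For $g\in\C^{*m}$ put $P_g(x):=Q(g\psi(x))$. For $u\in\R^n\setminus\{0\}$ form $P_u$ by keeping, in each component, only the terms for which $u\cdot\omega$ is least. As in \cite{LT}, $P\in\mathcal T_n^n$ is \emph{generic} if no $P_u$ has a root, and \emph{uniformly generic} if $P_g$ is generic for every $g\in\T^m$.

The \emph{amoeba} of a variety $X\subset\C^{*m}$ is the closed set $\mathcal A(X):=\Log X$. Its \emph{asymptotic cone} $\mathcal A_\infty(X)$ is the set of limits of sequences $\tau_\nu y_\nu$ with $\tau_\nu\to0^+$ and $y_\nu\in\mathcal A(X)$. This is the cone over Bergman's logarithmic limit set \cite{Bergman}, that is, the tropical variety of $X$. Following \cite{LT}, we call $X$ \emph{$M$-stable} if $\mathcal A(X)\cap M'\R^n=\{0\}$ for all $M'$ near $M$.

Choose $N\in\R^{m\times d}$ with $\det[M\ N]=1$, and define $B\in\R^{d\times m}$ by $BM=0$ and $BN=I_d$. For $z=\rho_m(w)$ put $s:=Bw$. The form and the map
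\[
\Theta:=\dd s_1\wedge\cdots\wedge\dd s_d,\qquad h(z):=B\Log z=-2\pi\Im s
\]
are single valued on $\C^{*m}$.

\subsection{Results from Analytic Geometry}

Besides Rouch\'e's theorem for holomorphic maps and basic sheaf cohomology, we use four standard results.

\medskip\noindent{\bf (A)} (\cite{Chirka}, Chapters 1 and 2.) An analytic subset of $\C^n$ that is compact, or is contained in $\R^n$, is discrete. Let $\mathcal X\subset\C^n\times\C^{*m}$ be analytic of pure dimension, and let $x_0$ be isolated in its fiber over $g_0$. Then $\dim\mathcal X\le m$. If $\dim\mathcal X=m$, then for each small ball $U$ about $x_0$ there is a neighborhood $U'$ of $g_0$ such that $\mathcal X\cap(U\times U')\to U'$ is a finite branched covering. Its number of sheets is the \emph{multiplicity} of $x_0$. This number is positive and equals the sum of the multiplicities in each fiber of the covering.

\medskip\noindent{\bf (B)} If $W\subset\C^{*m}$ is a variety, then $W\cap\T^m$ is semialgebraic of real dimension at most $\dim_\C W$, because $\T^m$ is totally real. The number of connected components of $\{x\in[-1,1]^n:g\psi(x)\in W\}$ is bounded independently of $g\in\T^m$. This is Gabrielov's finiteness theorem, see \cite{BM}, Section 3.

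\medskip\noindent{\bf (C)} (\cite{Herrera}.) Let $S$ be a relatively compact, oriented, semianalytic submanifold of a real analytic manifold. Then $S$ has finite volume, and $\int_S\dd\eta=\int_{\partial S}\eta$ for smooth forms $\eta$. Here $\partial S$ is a finite integer combination of oriented semianalytic submanifolds contained in $\overline S\setminus S$.

\medskip\noindent{\bf (D)} (\cite{Hironaka}.) Let $X^\circ$ be a smooth, dense, Zariski open subset of a projective variety $\overline X$. There are a smooth projective $Y$ and a morphism $Y\to\overline X$ that is an isomorphism over $X^\circ$, such that $Y\setminus X^\circ$ is a divisor with simple normal crossings.

\subsection{Real-Rooted Cycles and their Sections}

\begin{defi}
A real-rooted cycle is a nonempty finite sum $\sum\kappa_jX_j$. Here the $\kappa_j$ are positive integers, and the $X_j\subset\C^{*m}$ are distinct irreducible varieties of dimension $d$ with $\emptyset\ne\psi^{-1}(X_j)\subset\R^n$.
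\end{defi}

For such a cycle put $X:=\bigcup X_j$ and $\Lambda_g:=\{x\in\C^n:g\psi(x)\in X\}$. The set $\{(x,g):g\psi(x)\in X_j\}$ is isomorphic to $\C^n\times X_j$, so it has pure dimension $m$ and (A) applies to it. The \emph{weight} of an isolated point of $\Lambda_g$ is the sum over $j$ of $\kappa_j$ times its multiplicity for $X_j$.

For $g\in\T^m$ let $\mu_g$ be the sum of the point masses at the isolated points of $\Lambda_g$, with these weights. We call $\mu:=\mu_1$ the \emph{section} of the cycle. By (A) its support is all of $\psi^{-1}(X)$.

Let $X^\circ$ be the set of smooth points of $X$ at which $\Theta|_X\ne0$. These are the smooth points $z$ where $X$ is transverse to $x\mapsto z\psi(x)$. On $X^\circ$ the $s_j$ are local coordinates, and $h$ is a submersion. Define
\[
Z:=X^\circ\cap h^{-1}(0),\qquad \mathcal G:=\{g\in\T^m:g\psi(\R^n)\cap X\subset X^\circ\},\qquad \mathcal G':=\mathcal G\cup\psi(\R^n).
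\]

\begin{lem}\label{basic}
\begin{enumerate}
\item For $g\in\T^m$ every isolated point of $\Lambda_g$ is real, and $Z=X^\circ\cap\T^m$.
\item $X^\circ$ is dense in $X$, the set $\mathcal G$ has full Haar measure, and $\psi(\R^n)\cap Z\cap X_j$ is Zariski dense in $X_j$ for each $j$.
\item The measures $\mu_g$, $g\in\mathcal G'$, are uniformly translation bounded. For each Schwartz function $\phi$ the function $g\mapsto\int\phi\,\dd\mu_g$ is continuous on $\mathcal G'$.
\end{enumerate}
\end{lem}

\pf 1. By (A), a nonreal isolated point would persist when $g$ is replaced by a nearby $\psi(\tau)$ with $\tau\in\R^n$. But $\Lambda_{\psi(\tau)}=\Lambda_1-\tau$ is real. If $z\in Z$ then $\Log z\in M\R^n$, so $z=g\psi(\ii y)$ with $g\in\T^m$ and $y\in\R^n$. By transversality $\ii y$ is isolated in $\Lambda_g$, so $y=0$.

2. Apply (A) at a point of $\psi^{-1}(X_j)$. The covering is unbranched somewhere, so $X_j$ has a smooth transverse point. Hence $X\setminus X^\circ$ is a variety of dimension less than $d$, and (B) shows that $\mathcal G$ has full measure. Taking $g\in\mathcal G$ near $1$ in (A) and using part 1 gives $Z\cap X_j\ne\emptyset$.

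On $Z$ the $s_j$ are real local coordinates, so the map
\begin{equation}\label{flow}
Z\times\R^n\to\T^m,\qquad (z,x)\mapsto z\psi(-x),
\end{equation}
is a local diffeomorphism. As $\psi(\R^n)$ is a dense subgroup, $\psi(\R^n)\cap Z$ is dense in $Z$. A holomorphic function of $s$ that vanishes for real $s$ vanishes identically, which gives Zariski density.

3. For $g\in\mathcal G'$ every real point of $\Lambda_g$ is isolated. So (A) and part 1 show that $g\mapsto\mu_g$ is vaguely continuous on $\mathcal G'$. For $g\in\mathcal G$ each weight is one of the $\kappa_j$. Since $\mathcal G$ is invariant under $\psi(\R^n)$, (B) bounds the mass of every unit cube uniformly. The bound passes to vague limits, and it extends the continuity to Schwartz functions.\epf

We orient the fibers of $h|_{X^\circ}$ so that $\Theta$ is positive. In all integrals the part lying in $X_j$ is counted $\kappa_j$ times. Define
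\[
c(k):=\int_Z z^{-k}\,\Theta,\qquad k\in\Z^m.
\]
By (C) and Lemma \ref{basic}, $0<c(0)<\infty$ and $|c(k)|\le c(0)$.

\begin{prop}\label{fourier}
$\Sigma(\mu)$ is the closure of $\{M^Tk:c(k)\ne0\}$. For every Schwartz function $f$ for which the series converges absolutely,
\begin{equation}\label{summation}
\langle\widehat\mu,f\rangle=\sum_{k\in\Z^m}c(k)f(M^Tk).
\end{equation}
\end{prop}

\pf The function $F(g):=\int\widehat f\,\dd\mu_g$ is bounded and continuous on $\mathcal G'$. For $g\in\mathcal G$ it is the weighted sum of $\widehat f(x)$ over the fiber of (\ref{flow}). Because $\det[M\ N]=1$, that map locally carries $\Theta\times\dd x$ to Haar measure. Therefore
\[
\int_{\T^m}F(g)g^{-k}\,\dd g=\int_Zz^{-k}\Theta\int_{\R^n}\widehat f(x)e(M^Tk\cdot x)\,\dd x=c(k)f(M^Tk).
\]
If these numbers are absolutely summable, then $F$ equals its Fourier series almost everywhere, and by continuity at $g=1$. This proves (\ref{summation}) and shows that $\Sigma(\mu)$ lies in the stated closure.

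If $f$ has compact support disjoint from $\Sigma(\mu)$, then $F=0$ on $\psi(\R^n)$, since translation preserves the spectrum. Hence $F=0$ on $\mathcal G'$, and $c(k)f(M^Tk)=0$ for all $k$. This gives the other inclusion.\epf

\begin{prop}\label{divisor}
If $P\in\mathcal T_n^n$ is real-rooted, then its divisor $\dv P$, the sum of the point masses at its roots with their multiplicities, is the section of a real-rooted cycle. The variety $X$ is the Zariski closure of $\psi(\Lambda(P))$.
\end{prop}

\pf Let the $X_j$ be the irreducible components of $\Lambda(Q)$ that meet $\psi(\C^n)$. They have dimension at least $d$ because there are $n$ equations, and at most $d$ by (A). The last assertion follows from Lemma \ref{basic}.

Let $X_j'$ be $X_j\cap X^\circ$ with the other components of $\Lambda(Q)$ removed. It is connected. For $z$ in a small open subset of $X_j'$, transversality shows that $0$ is the only root of $P_z$ in a fixed ball. By Rouch\'e's theorem its multiplicity is a constant $\kappa_j$ on $X_j'$.

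Let $\lambda\in\Lambda(P)$. By (B) we can choose $g\in\T^m$ near $1$ such that $g\psi(\R^n)$ misses every $X_j\setminus X_j'$. The roots of $P_g$ near $\lambda$ are the points of $\Lambda_g$ near $\lambda$. They are real by (A) and Lemma \ref{basic}, so the multiplicity of each equals its weight. The total is the multiplicity of $\lambda$ by Rouch\'e's theorem, and it is the weight of $\lambda$ by (A).\epf

\section{Examples}\label{sec3}

Example \ref{ex1} is uniformly generic, yet its spectrum is not discrete. Example \ref{ex2} shows that without genericity the Fourier transform need not be a measure. Both are checked directly.

\begin{example}\label{ex1}
Let $n\ge2$, write $x=(x',x_n)$, and fix $\alpha\in\R^{n-1}\setminus\Q^{n-1}$. Define $P\in\mathcal T_n^n$ by
\[
p_j:=e(x_j)-1\quad(j<n),\qquad p_n:=\bigl(2+e(\alpha\cdot x')\bigr)e(x_n)-\bigl(1+2e(\alpha\cdot x')\bigr).
\]
\end{example}

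\begin{prop}\label{counter}
This map is real-rooted and uniformly generic. Its roots are simple and form a uniformly discrete, relatively dense set. No nonzero CM is supported in $\Lambda(P)$.
\end{prop}

\pf The roots are given by $x'\in\Z^{n-1}$ and $e(x_n)=b(e(\alpha\cdot x'))$, where $b(w):=(1+2w)/(2+w)$. Since $|b|=1$ on $\T$, one real coset of $\Z$ lies over each $x'$. The Jacobian matrix at a root is triangular with nonzero diagonal.

Passing to $P_g$ with $g\in\T^m$ multiplies the coefficients by numbers of modulus one. If $u_j\ne0$ for some $j<n$, then the $j$th component of $(P_g)_u$ is a single exponential. Otherwise the first $n-1$ components are unchanged by $u$ and force $x'$ to be real. The last component is then a sum of two terms whose moduli have ratio $2$. So $(P_g)_u$ has no root.

Let $\mu'$ be a CM supported in $\Lambda(P)$, with $\widehat{\mu'}=\sum c'(\xi)\delta_\xi$. The equations $p_j\mu'=0$, $j<n$, say that $c'$ is periodic under $\Z^{n-1}\times\{0\}$. Fix $\xi=(\xi',\xi_n)$ and put
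\[
C_r(w):=\sum_{l\in\Z}c'(\xi'+l\alpha,\ \xi_n+r)\,w^l,\qquad r\in\Z.
\]
The points $l\alpha$ are distinct modulo $\Z^{n-1}$ and the spectrum is discrete, so each $C_r$ is a Laurent polynomial. The equation $p_n\mu'=0$ reads $(2+w)C_{r-1}=(1+2w)C_r$. Hence $(1+2w)^r$ divides $C_0$ for every $r\ge1$. Thus $C_0=0$ and $c'(\xi)=0$.\epf

For $\mu=\dv P$ the spectrum can be computed. If $b(w)^r=\sum_lb_{r,l}w^l$ on $\T$, then Poisson summation in $x_n$ and in $x'$ gives
\[
\widehat\mu=\sum_{r,l\in\Z}\ \sum_{j\in\Z^{n-1}}b_{r,l}\,\delta_{(j+l\alpha,\,-r)} .
\]
Here $b_{1,l}=0$ for $l<0$, $b_{1,0}=\frac12$, and $b_{1,l}=-\frac32(-\frac12)^l$ for $l>0$. So the part of $\Sigma(\mu)$ in the hyperplane $\xi_n=-1$ is a copy of the closed group $\overline{\Z^{n-1}+\Z\alpha}$. By the choice of $\alpha$ this group can have any dimension from $1$ to $n-1$.

\begin{remark}
Proposition \ref{counter} contradicts Theorem 3 of \cite{LT}. The proof given there rests on Theorem 2 of \cite{LT}, which derives $M$-stability from uniform genericity. By Theorem \ref{thm2} below, that statement also fails for Example \ref{ex1}. For $n=2$ we have $\psi(x)=[e(x_1),e(\alpha x_1),e(x_2)]^T$ and $X=\{z_1=1,\ z_3=b(z_2)\}$. As $z_2\to-\frac12$ the amoeba goes to infinity parallel to $M\R^2$, at a positive distance from it. Uniform genericity tests only $|z_2|=1$ and does not detect this.
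\end{remark}

\begin{example}\label{ex2}
Let $1,\alpha,\beta\in\R$ be linearly independent over $\Q$. Put $a(t):=1+e(\alpha t)+e(\beta t)$ and
\[
P(x_1,x_2):=[\,e(x_1)-1,\ a(-x_1)e(x_2)-a(x_1)\,]^T.
\]
\end{example}

The function $A:=1+w_1+w_2$ vanishes on $\T^2$ only where $\{w_1,w_2\}=\{e(\pm\frac13)\}$. So $a(-j)=\overline{a(j)}\ne0$ for $j\in\Z$, and $P$ is real-rooted with simple roots. Put $b:=A/\overline A$. In the strip $|\xi_2+1|<1$ the Fourier transform of $\dv P$ is $S\otimes\delta_{-1}$, where
\[
S(\xi_1):=\sum_{j\in\Z}b\bigl(e(\alpha j),e(\beta j)\bigr)\,e(-j\xi_1).
\]
Suppose that the periodic distribution $S$ were a measure. Its mass at $\xi_1=l_1\alpha+l_2\beta$ would be the mean over $j$ of the summands. By equidistribution this mean is the Fourier coefficient $\widehat b(l_1,l_2)$. Then $\sum|\widehat b|<\infty$, and $b$ would extend continuously to $\T^2$. That is impossible, because $A:\T^2\to\C$ is a local diffeomorphism at its zeros.

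\section{Amoebas and Fourier Coefficients}\label{sec4}

Throughout this section a real-rooted cycle is fixed.

\subsection{Compactification and Logarithmic Forms}

Apply (D) to the closure of $X$ in $(\mathbb P^1)^m$. Let $D_i$ be the irreducible components of $D:=Y\setminus X^\circ$. For $p\in Y$ put $I(p):=\{i:p\in D_i\}$. The sets $I(p)$ are called \emph{faces}, and a subset of a face is a face. We use local coordinates $t$ centered at $p$ in which $D_i=\{t_i=0\}$ for $i\in I(p)$. The remaining coordinates are called \emph{free}.

Let $v_i\in\Z^m$ list the orders of the poles of $z_1,\dots,z_m$ along $D_i$, with zeros counted negatively. Near $p$,
\begin{equation}\label{local}
z^{-k}=(\text{unit})\prod_{i\in I(p)}t_i^{\,k\cdot v_i},\qquad \Log z=\sum_{i\in I(p)}\ln\frac1{|t_i|}\;v_i+O(1).
\end{equation}
Since $Y$ is compact and $X^\circ$ is dense in $X$, it follows that
\begin{equation}\label{trop}
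\mathcal A_\infty(X)=\bigcup_{I\text{ a face}}\cone\{v_i:i\in I\}.
\end{equation}
The preimage of $X$ in $Y$ is the open set $Y_0:=\{p:v_i=0\text{ for all }i\in I(p)\}$. By Lemma \ref{basic}, $Z$ is relatively compact in $Y_0$. This is how real-rootedness enters the arguments below.

Let $\Omega^q(\log D)$ be the sheaf of holomorphic combinations of $q$-fold wedge products of the forms $\dd t_i/t_i$, $i\in I(p)$, and $\dd t_j$, $j$ free. Let $\mathcal E^q$ be defined in the same way, allowing smooth coefficients and also all the forms $\dd\overline t_j$.

\begin{lem}\label{stokes}
Let $\eta$ be a form on $X^\circ$ that lies in $\bigl(\prod_{i\in I(p)}t_i\bigr)\mathcal E^{d-1}$ near each $p\in Y_0$. Then $\int_Z\dd\eta=0$.
\end{lem}

\pf The form extends smoothly to $Y_0$. For each $i\in I(p)$, each of its terms contains the factor $t_i$ or $\dd t_i$, so its pullback to $D_i$ vanishes. Since $\overline Z\setminus Z\subset D\cap Y_0$, the result follows from (C).\epf

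Define an ideal sheaf $\mathcal J$ on $Y$ as follows. Its stalk at $p$ is generated by the monomials $\prod_{i\in I(p)\setminus J}t_i$, where $J$ ranges over the subsets of $I(p)$ for which the family $(Bv_i)_{i\in J}$ is linearly independent. These monomials also generate the nearby stalks. By (\ref{local}),
\[
2\pi\ii\,\dd s=-\sum_{i\in I(p)}Bv_i\,\frac{\dd t_i}{t_i}+(\text{holomorphic}).
\]
When $\Theta$ is expanded, the term containing exactly the singular factors $\dd t_i/t_i$, $i\in J$, is linear in $\bigwedge_{i\in J}Bv_i$. It vanishes when these vectors are dependent. Hence
\begin{equation}\label{thetaJ}
\Theta\ \text{ is a section of }\ \mathcal J\,\Omega^d(\log D).
\end{equation}

\subsection{Vanishing of Fourier Coefficients}

\begin{defi}
Let $k\in\Z^m$. A face $I$ is $k$-active if $k\cdot v_i\le0$ for all $i\in I$, and the family of the vectors $Bv_i$ with $i\in I$ and $k\cdot v_i=0$ is linearly independent.
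\end{defi}

A subset of a $k$-active face is $k$-active. By (\ref{local}), $I(p)$ is $k$-active iff $1\in z^{-k}\mathcal J_p$.

\begin{prop}\label{vanish}
If $c(k)\ne0$, then at least one of the following holds.
\begin{enumerate}
\item[(a)] For some $k$-active face $I$, the convex hull of $\{Bv_i:i\in I\}$ contains $0$.
\item[(b)] The sets $\cone\{Bv_i:i\in I\}$, with $I$ a $k$-active face, cover $\R^d$.
\end{enumerate}
\end{prop}

\pf Let $K\subset D$ be the compact set of points $p$ for which $I(p)$ is not $k$-active. Put $\omega:=z^{-k}\Theta$ and $\mathcal K^q:=z^{-k}\mathcal J\,\Omega^q(\log D)$. By (\ref{thetaJ}), $\omega$ is a closed section of $\mathcal K^d$. We first remove $\omega$ near $K$ by subtracting an exact form, and then move the fiber $Z$ to infinity.

\emph{Step 1: $\mathcal K^\bullet$ is a complex that is exact at each $p\in K$.} A germ of $\mathcal K^q$ at a point $p$ is a convergent sum of terms $t^\beta\omega_\beta$. Here $\beta\in\Z^d$, and $\omega_\beta$ has constant coefficients in the forms $\dd t_j/t_j$. The terms are subject to two conditions. First, $\prod_{i\in I(p)}t_i^{\beta_i}\in z^{-k}\mathcal J_p$. Second, for each free index $j$ we have $\beta_j\ge0$, and $\dd t_j/t_j$ is absent if $\beta_j=0$. The formula
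\[
\dd(t^\beta\omega_\beta)=t^\beta\sum_j\beta_j\frac{\dd t_j}{t_j}\wedge\omega_\beta
\]
shows that $\dd$ preserves both conditions.

If $p\in K$ then $1\notin z^{-k}\mathcal J_p$, so each term has $\beta_i\ne0$ for some $i\in I(p)$. Take the first such $i$, and let $H$ contract that term with $\beta_i^{-1}t_i\,\partial/\partial t_i$. The operator $H$ preserves both conditions. It preserves convergence because $|\beta_i|\ge1$. The displayed formula gives $\dd H+H\dd=1$.

\emph{Step 2: removing $\omega$ near $K$.} The complex $\mathcal F^\bullet:=z^{-k}\mathcal J\,\mathcal E^\bullet$ contains $\mathcal K^\bullet$. It consists of modules over the smooth functions, so its restriction to $K$ is a complex of soft sheaves. By Step 1 the hypercohomology $\mathbb H^d(K,\mathcal K^\bullet|_K)$ is zero. Hence so is the class of $\omega$ in
\[
\mathbb H^d(K,\mathcal F^\bullet|_K)=H^d\bigl(\mathcal F^\bullet(K)\bigr).
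\]
A section over the compact set $K$ extends to a neighborhood. After multiplying by a cutoff function, we obtain a global section $\eta$ of $\mathcal F^{d-1}$ such that $\omega':=\omega-\dd\eta$ vanishes on an open set $U\supset K$. For $p\in Y_0$ the module $z^{-k}\mathcal J_p$ is generated by $\prod_{i\in I(p)}t_i$. So Lemma \ref{stokes} gives $c(k)=\int_Z\omega'$.

\emph{Step 3: moving the fiber.} Assume that (a) and (b) both fail. Cover $Y\setminus U$ by finitely many small compact coordinate neighborhoods centered at points $p\notin K$. In each of them $I(p)$ is $k$-active and
\begin{equation}\label{hlocal}
h=\sum_{i\in I(p)}\ln\frac1{|t_i|}\;Bv_i+O(1).
\end{equation}
Since (a) fails, $|h|\ge\epsilon\sum_{i\in I(p)}\ln(1/|t_i|)-C$ there, for some $\epsilon,C>0$. So $h$ is proper on $X^\circ\setminus U$, which contains the support of $\omega'$. The form $\omega'$ is closed and $h$ is a submersion on $X^\circ$. Stokes' theorem on the preimage of a segment therefore shows that
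\[
\int_{X^\circ\cap h^{-1}(y)}\omega'
\]
does not depend on $y\in\R^d$.

By (\ref{hlocal}), $h(X^\circ\setminus U)$ lies within a bounded distance of the union of the cones in (b). This union is a closed cone different from $\R^d$. So some fiber misses $X^\circ\setminus U$, and $c(k)=0$.\epf

\begin{cor}\label{support}
There are a constant $C$, finitely many nonzero vectors $u_I\in\R^n$ with $Mu_I\in\mathcal A_\infty(X)$, and discrete sets $S_I\subset\R$ of negative numbers, such that $c(k)\ne0$ implies
\[
|k|\le C\,|M^Tk|\qquad\text{or}\qquad u_I\cdot M^Tk\in S_I\ \text{ for some }I.
\]
\end{cor}

\pf Consider the minimal faces $I$ for which $0$ lies in the convex hull of the $Bv_i$, $i\in I$. For each, fix $\theta_i>0$ with $\sum_{i\in I}\theta_iBv_i=0$, and write $\sum\theta_iv_i=Mu_I$. This vector lies in $\mathcal A_\infty(X)$ by (\ref{trop}). Let $S_I$ be the set of sums $\sum\theta_in_i$ with integers $n_i\le0$ that are not all zero.

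In case (a), one of these faces is $k$-active. Its vectors $Bv_i$ are dependent, so the integers $k\cdot v_i\le0$ are not all zero. Thus $u_I\cdot M^Tk=\sum\theta_i\,k\cdot v_i\in S_I$. In particular the faces with $u_I=0$ never occur, and we discard them.

In case (b), choose a unit vector $y\in\R^d$ with $y\cdot N^Tk=|N^Tk|$. By Carath\'eodory's theorem $y=\sum_{i\in I}\theta_iBv_i$, where $\theta_i\ge0$, $I$ is $k$-active, and the $Bv_i$ are independent. There are finitely many faces, so the $\theta_i$ are bounded independently of $k$. Hence $\sum\theta_iv_i=Mu+Ny$ with $u$ bounded, and
\[
0\ge k\cdot\sum\theta_iv_i=u\cdot M^Tk+|N^Tk|.
\]
Since $[M\ N]$ is invertible, $|k|\le C|M^Tk|$.\epf

\subsection{Recurrences for Fourier Coefficients}

For a function $f$ on $\Z^m$ and $l\in\Z^m$ put $(T_lf)(k):=f(k+l)$. Define the polynomial
\begin{equation}\label{bl}
b_l(k):=\prod_i\ \prod_{\substack{j\in\Z\\ \min(0,\,l\cdot v_i)\le j<\max(0,\,l\cdot v_i)}}(k\cdot v_i+j).
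\end{equation}

\begin{prop}\label{recur}
There is a finitely generated $\C[k]$-module $\mathcal H$ of functions on $\Z^m$ that contains $c$ and satisfies
\[
b_l\,T_l\mathcal H\subset\mathcal H,\qquad b_l\,\mathcal H\subset T_l\mathcal H,\qquad l\in\Z^m.
\]
\end{prop}

\pf Consider integer vectors $a=(a_i)$, indexed by the components of $D$, with $a_i=1$ whenever $v_i=0$. Let $C^q(a)$ be the space of polynomials in $k$ whose coefficients are global sections of $\bigl(\prod t_i^{a_i}\bigr)\mathcal E^q$. These spaces form a complex of $\C[k]$-modules under
\[
\nabla:=\dd-\sum_{j=1}^mk_j\frac{\dd z_j}{z_j}\wedge{},\qquad\text{and}\qquad \dd(z^{-k}\alpha)=z^{-k}\nabla\alpha\quad(k\in\Z^m).
\]
It is the total complex of a bounded double complex in which one differential is $\overline\partial$. By Dolbeault's theorem the $\overline\partial$-cohomology consists of the modules
\[
H^{q'}\Bigl(Y,\ \Omega^q(\log D)\otimes\mathcal O\bigl(-\textstyle\sum a_iD_i\bigr)\Bigr)\otimes\C[k].
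\]
These are finitely generated, since $Y$ is compact. Hence $H^d(C^\bullet(a))$ is finitely generated.

Let $\mathcal H(a)$ be the module of the functions $k\mapsto\int_Zz^{-k}\alpha(k)$, where $\alpha\in C^d(a)$ and $\nabla\alpha=0$. By Lemma \ref{stokes} it is a quotient of $H^d(C^\bullet(a))$. The isomorphism of complexes $\alpha(k)\mapsto z^{-l}\alpha(k+l)$ gives
\begin{equation}\label{shift}
T_l\mathcal H(a)=\mathcal H\bigl(a+(l\cdot v_i)_i\bigr).
\end{equation}
Fix $i$ with $v_i\ne0$, and form $a^+$ by increasing $a_i$ by one. We claim that
\begin{equation}\label{step}
(k\cdot v_i+a_i)\,\mathcal H(a)\subset\mathcal H(a^+)\subset\mathcal H(a).
\end{equation}
The second inclusion is clear. For the first, call a vector field \emph{logarithmic} if it is a smooth section of the dual of $\Omega^1(\log D)$. Contraction $\iota$ with such a field preserves each sheaf $\bigl(\prod t_j^{a_j}\bigr)\mathcal E^\bullet$.

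A change of coordinates multiplies the defining functions of the $D_j$ by units. So it changes $t_i\,\partial/\partial t_i$ by $t_i$ times a logarithmic field. A partition of unity therefore gives a global logarithmic field $\vartheta$ such that, near each point of $D_i$,
\[
\vartheta=t_i\,\partial/\partial t_i+t_i\vartheta',\qquad \vartheta'\text{ logarithmic}.
\]

We compute $\nabla\iota_\vartheta+\iota_\vartheta\nabla$ on $C^\bullet(a)$ modulo $C^\bullet(a^+)$. This is a local question along $D_i$. The summand $t_i\vartheta'$ contributes nothing. For $t_i\,\partial/\partial t_i$, the derivation $\dd\iota+\iota\dd$ annihilates the basic one-forms of $\mathcal E^1$. It sends a coefficient $t^af$, with $f$ smooth, to $t^a(a_if+t_i\,\partial f/\partial t_i)$. By (\ref{local}), the remaining part of $\nabla$ contributes multiplication by $k\cdot v_i$ plus a multiple of $t_i$. So if $\nabla\alpha=0$, then
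\[
(k\cdot v_i+a_i)\alpha-\nabla\iota_\vartheta\alpha
\]
is a closed element of $C^d(a^+)$. This proves (\ref{step}).

Put $\mathcal H:=\mathcal H(a^0)$, where $a_i^0=0$ whenever $v_i\ne0$. By (\ref{thetaJ}) we have $\Theta\in C^d(a^0)$. Also $\nabla\Theta=0$, since $\Theta$ is holomorphic of top degree on $X^\circ$. So $c\in\mathcal H$. Pass from $a^0$ to $a^0+(l\cdot v_i)_i$ in unit steps, moving each coordinate monotonically. The factors in (\ref{step}) multiply to $b_l$, and (\ref{shift}) gives both inclusions.\epf

\section{The Spectrum of a Real-Rooted Map}\label{sec5}

The next theorem has no hypothesis other than real-rootedness.

\begin{theo}\label{thm1}
Let $\mu=\dv P$ for a real-rooted $P\in\mathcal T_n^n$, or more generally let $\mu$ be the section of a real-rooted cycle.
\begin{enumerate}
\item $\mu$ is translation bounded, and $\widehat\mu=\Delta\,\delta_0$ near the origin for some $\Delta>0$.
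\item $\Sigma(\mu)$ is the union of a locally finite family of affine subspaces of dimension less than $n$. They are translates of finitely many linear subspaces $E$, and $\Gamma\cap E$ is dense in $E$ for each of these.
\end{enumerate}
\end{theo}

Example \ref{ex1} shows that the bound on the dimension is sharp.

\subsection{Reduction to Monoids}\label{monoids}

The signs of the numbers $k\cdot v_i$ divide $\R^m$ into finitely many relatively open rational cones. Fix one of them, $\sigma$, and put $\Pi:=\overline\sigma\cap\Z^m$. If $l\in\Pi$, $k\in\sigma$ and $l\cdot v_i\ne0$, then $k\cdot v_i$ has the sign of $l\cdot v_i$. So (\ref{bl}) gives
\begin{equation}\label{nonzero}
b_l(k)\ne0,\qquad l\in\Pi,\ k\in\sigma.
\end{equation}
By Gordan's lemma the monoid $\Pi$ has finitely many generators $w_j$. The set $\sigma\cap\Z^m$ spans an ideal of the Noetherian ring $\C[\Pi]$, so it is a finite union of translates of $\Pi$.

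Let $J$ be the set of $j$ for which $M^Tw_j$ lies in the largest linear subspace of the cone generated by all the $M^Tw_j$. This subspace is a face of that cone. Hence there is a relation $\sum_{j\in J}\theta_jM^Tw_j=0$ with all $\theta_j>0$. There is also a linear form on $\R^n$ that vanishes on $M^Tw_j$ for $j\in J$ and is positive on the others.

Let $\Pi_0$ be the monoid generated by the $w_j$, $j\in J$. By Dirichlet's theorem, there are arbitrarily large multiples of $(\theta_j)$ arbitrarily close to integer vectors. Thus
\begin{equation}\label{return}
\inf\{|M^Tl|:l\in l_0+\Pi_0\}=0\qquad\text{for every }l_0\in\Pi_0.
\end{equation}
Consequently $G:=\overline{M^T\Pi_0}$ is a closed subgroup of $\R^n$. Its identity component $E$ is a linear subspace that is open in $G$, so $\Gamma\cap E$ is dense in $E$.

Adding the generators with $j\notin J$ in all possible ways, we write $\sigma\cap\Z^m$ as a union of sets $k_0+\Pi_0$. The linear form above shows that the corresponding sets $M^Tk_0+G$ form a locally finite family.

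\begin{lem}\label{cosets}
For $k_0\in\sigma\cap\Z^m$, the closure of $\{M^Tk:k\in k_0+\Pi_0,\ c(k)\ne0\}$ is a union of connected components of $A:=M^Tk_0+G$.
\end{lem}

\pf Let $\mathcal R$ be the Noetherian ring obtained from $\C[k]$ by inverting all polynomials that have no zero on $k_0+\Pi_0$. Let $\mathcal V$ be the $\mathcal R$-module of functions on $k_0+\Pi_0$ generated by the restrictions of the elements of $\mathcal H$. It is finitely generated and contains $c$. By Proposition \ref{recur} and (\ref{nonzero}), for $l\in\Pi_0$:
\begin{enumerate}
\item[(i)] $T_l\mathcal V\subset\mathcal V$;
\item[(ii)] for each $f\in\mathcal V$ there are $f'\in\mathcal V$ and a polynomial $b$ without zeros on $k_0+\Pi_0$ such that $bf=T_lf'$.
\end{enumerate}

For $\xi\in A$ let $\mathcal V_\xi$ be the submodule of those $f\in\mathcal V$ for which there are an open neighborhood $U$ of $\xi$ and an $l_0\in\Pi_0$ with
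\begin{equation}\label{eventual}
f(k)=0\quad\text{whenever }k\in k_0+l_0+\Pi_0\text{ and }M^Tk\in U.
\end{equation}
As $\mathcal V_\xi$ is finitely generated, one pair $(U,l_0)$ serves for all its elements. So $\mathcal V_\xi\subset\mathcal V_{\xi'}$ for $\xi'$ near $\xi$. The family of all $\mathcal V_\xi$ has a maximal member. It follows that $\xi\mapsto\mathcal V_\xi$ is constant on some nonempty relatively open set $U_0\subset A$.

By (i) and the definition,
\begin{equation}\label{transport}
\mathcal V_{\xi+M^Tl}=\{f\in\mathcal V:T_lf\in\mathcal V_\xi\},\qquad l\in\Pi_0.
\end{equation}
So $\mathcal V_\xi$ is constant on each set $U_0+M^Tl$. These sets cover $A$, because $M^T\Pi_0$ is dense in $G$. Therefore $\mathcal V_\xi$ is constant on each connected component of $A$.

We next show that if $k\in k_0+\Pi_0$, $\xi=M^Tk$ and $f\in\mathcal V_\xi$, then $f(k)=0$. Let $(U,l_0)$ serve for $\mathcal V_\xi$. By (\ref{return}) choose $l\in l_0+\Pi_0$ such that $\xi+M^Tl$ lies in $U$ and in the component of $\xi$. Write $bf=T_lf'$ as in (ii). By (\ref{transport}), $f'\in\mathcal V_{\xi+M^Tl}=\mathcal V_\xi$. Then (\ref{eventual}) gives $b(k)f(k)=f'(k+l)=0$.

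Now take a component $A'$ of $A$. It is relatively open in $A$. If $c\in\mathcal V_\xi$ for $\xi\in A'$, then $c(k)=0$ whenever $k\in k_0+\Pi_0$ and $M^Tk\in A'$. So the closure in question misses $A'$. Otherwise (\ref{eventual}) fails for $c$ at every $\xi\in A'$, and the closure contains $A'$.\epf

\subsection{Proof of Theorem \ref{thm1}}

By Proposition \ref{divisor} it suffices to treat sections, and these are translation bounded by Lemma \ref{basic}. Proposition \ref{fourier} and Corollary \ref{support} place $\Sigma(\mu)$ in the union of a discrete set and a locally finite family of hyperplanes that miss the origin. So the origin is isolated in $\Sigma(\mu)$, and (\ref{summation}) gives part 1 with $\Delta=c(0)$.

By Proposition \ref{fourier} and Subsection \ref{monoids}, $\Sigma(\mu)$ is a locally finite union of the closures in Lemma \ref{cosets}. Each closure is a locally finite union of translates of the subspace $E$ attached to one of the finitely many cones $\sigma$. None of these translates is $\R^n$, since the origin is isolated. This proves part 2.\epf

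\begin{cor}
If $P\in\mathcal T_n^n$ is real-rooted, then the number of its roots in $B_n(x,R)$, counted with multiplicity, is $\Delta\operatorname{vol}B_n(x,R)+O(R^{n-1})$, uniformly for $x\in\R^n$ and $R\ge1$.
\end{cor}

\pf Take an even Schwartz function $\phi$ with $\widehat\phi(0)=1$ and with $\widehat\phi$ supported close to $0$. Then $\phi*\mu=\Delta$. If $\chi$ is the indicator function of the ball, the error equals $\int(\chi-\phi*\chi)\,\dd\mu$. The integrand decays rapidly with the distance from the boundary sphere, and $\mu$ is translation bounded.\epf

\section{Necessary and Sufficient Conditions for Fourier Quasicrystals}\label{sec6}

\begin{theo}\label{thm2}
Let $\mu=\dv P$ for a real-rooted $P\in\mathcal T_n^n$, or more generally let $\mu$ be the section of a real-rooted cycle. Let $X$ be the Zariski closure of $\psi(\supp\mu)$. The following are equivalent.
\begin{enumerate}
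\item $\mu$ is a Fourier quasicrystal.
\item $\Sigma(\mu)$ contains no line.
\item Some CM $\mu'$ with $|\mu'|$ tempered has the same support as $\mu$.
\item $\mathcal A_\infty(X)\cap M\R^n=\{0\}$.
\item $X$ is $M$-stable.
\end{enumerate}
When they hold, $|\widehat\mu|(B_n(0,R))=O(R^m)$ as $R\to\infty$.
\end{theo}

By Lemma \ref{basic}, $X$ is the variety $\bigcup X_j$ of the cycle. By (\ref{trop}), condition 4 involves only finitely many rational cones.

\subsection{An Interpolation Formula}

\begin{lem}\label{interp}
Let $\mu'$ be as in condition 3, with $\widehat{\mu'}=\sum c'(\xi)\delta_\xi$, and fix a component $X_j$. There are $\xi_0\in\R^n$ and functions $f_l\in C_c^\infty(\R^n)$, indexed by a finite subset of $\Z^m$, such that the Laurent polynomials
\[
F_\zeta(z):=\sum_l\sum_{k\in\Z^m}f_l(\xi_0+M^Tk-\zeta)\,c'(\xi_0+M^Tk)\,z^{k+l},\qquad\zeta\in\R^n,
\]
all have the same restriction to $X_j$, and this restriction is not zero. If $\Sigma(\mu')\subset\Gamma$, we may take $\xi_0=0$.
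\end{lem}

\pf By Lemma \ref{basic} there is $\lambda_0\in\R^n$ with $\psi(\lambda_0)\in Z\cap X_j$. There $X$ is smooth of codimension $n$ and transverse to $\psi$. So there are Laurent polynomials $q_1,\dots,q_n$ vanishing on $X$ such that $\widetilde P:=[q_1,\dots,q_n]^T\circ\psi$ has $\det\widetilde P'(\lambda_0)\ne0$. Put
\[
H(x,\lambda):=\int_0^1\widetilde P'\bigl(x-t(x-\lambda)\bigr)\,\dd t.
\]
For $\lambda\in\supp\mu'$ we have $H(x,\lambda)(x-\lambda)=\widetilde P(x)$. Cramer's rule gives
\begin{equation}\label{cramer}
\det H(x,\lambda)\,(x-\lambda)=\adj H(x,\lambda)\,\widetilde P(x).
\end{equation}

Let $\mathcal W$ be the algebra of finite sums
\[
W(x,\lambda)=\sum_l\psi(x)^l\int e\bigl(\xi\cdot(x-\lambda)\bigr)\,\dd\nu_l(\xi),
\]
where the $\nu_l$ are compactly supported complex measures on $\R^n$. It contains the entries of $H$. Fix $\Phi$ with $\widehat\Phi\in C_c^\infty(\R^n)$ and $\Phi(0)=1$. For $W\in\mathcal W$ and real $x$,
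\[
[W](x):=\int\Phi(x-\lambda)W(x,\lambda)\,\dd\mu'(\lambda)=\sum_l\psi(x)^l\sum_\xi(\widehat\Phi*\nu_l)(\xi)\,c'(\xi)\,e(\xi\cdot x).
\]
This is a trigonometric polynomial, since $\Sigma(\mu')$ is discrete.

Put $G_\zeta:=[\,e(\zeta\cdot(x-\lambda))\det H\,]$. By (\ref{cramer}), $\det H(\lambda_0,\lambda)=0$ for $\lambda\in\supp\mu'\setminus\{\lambda_0\}$. So
\[
G_0(\lambda_0)=\mu'(\{\lambda_0\})\det\widetilde P'(\lambda_0)\ne0.
\]
Moreover $e(\zeta\cdot(x-\lambda))-1=W_\zeta\;\zeta\cdot(x-\lambda)$, where $W_\zeta:=2\pi\ii\int_0^1e(t\zeta\cdot(x-\lambda))\,\dd t$ belongs to $\mathcal W$. So (\ref{cramer}) also gives
\[
G_\zeta-G_0=\sum_{r=1}^n\bigl[\,W_\zeta\,(\zeta^T\adj H)_r\,\bigr]\;q_r\circ\psi .
\]

Split each trigonometric polynomial according to the cosets of $\Gamma$ that contain its frequencies. The last identity holds coset by coset, because the frequencies of $q_r\circ\psi$ lie in $\Gamma$. Choose a coset $\xi_0+\Gamma$ whose part of $G_0$ is nonzero at $\lambda_0$. The corresponding part of $G_\zeta$ is $e(\xi_0\cdot x)F_\zeta(\psi(x))$, where $f_l=\widehat\Phi*\nu_l$ and the $\nu_l$ represent $\det H$. Thus $F_0(\psi(\lambda_0))\ne0$, and $F_\zeta-F_0$ lies in the ideal $(q_1,\dots,q_n)$.\epf

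\subsection{Proof of Theorem \ref{thm2}}

$4\Rightarrow1$. No vector $u_I$ occurs in Corollary \ref{support}, so
\begin{equation}\label{conebound}
c(k)\ne0\ \Longrightarrow\ |k|\le C|M^Tk|.
\end{equation}
Since $|c(k)|\le c(0)$, Proposition \ref{fourier} shows that $\mu$ is an FQ with the stated growth.

\medskip\noindent $1\Rightarrow2\Rightarrow3$. The first implication is trivial. If 2 holds then $\Sigma(\mu)$ is discrete by Theorem \ref{thm1}, and (\ref{summation}) shows that $\mu$ itself is a CM.

\medskip\noindent $3\Rightarrow4$. Suppose that 4 fails. By (\ref{trop}) there are $p\in Y$, $\theta_i\ge0$ and $u\ne0$ with $Mu=\sum_{i\in I(p)}\theta_iv_i$. Let the component of $Y$ containing $p$ correspond to $X_j$, and take $F_\zeta$ from Lemma \ref{interp}. The Laurent expansion of $F_\zeta$ in the coordinates $t$ at $p$ is nonzero and independent of $\zeta$.

By (\ref{local}), each monomial $t^\beta$ in the expansion of $z^k$ satisfies $\sum\theta_i\beta_i\ge-u\cdot M^Tk$. Every exponent $k$ of $F_\zeta$ has $|M^Tk-\zeta|\le C_1$, with $C_1$ independent of $\zeta$. So a fixed monomial $t^\beta$ of the common expansion satisfies
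\[
\sum_{i\in I(p)}\theta_i\beta_i\ge-u\cdot\zeta-C_1|u|\qquad\text{for all }\zeta\in\R^n.
\]
This is impossible.

\medskip\noindent $4\Rightarrow5$. Consider the open cone $\mathcal C_\epsilon:=\{Mu+y:u\in\R^n,\ y\in\R^m,\ |y|<\epsilon|u|\}$. It is the union of the sets $M'(\R^n\setminus\{0\})$ over all $M'$ with $\|M'-M\|<\epsilon$ in operator norm. So $X$ is $M$-stable iff $\mathcal A(X)$ misses some $\mathcal C_\epsilon$.

Take $\epsilon=1/(2C)$ with $C$ from (\ref{conebound}), and apply Lemma \ref{interp} with $\mu'=\mu$ and $\xi_0=0$. Suppose that $z\in X_j$ and $\Log z=Mu+y$ with $|y|<\epsilon|u|$. Let $\zeta=-\tau u$ and $\tau\to\infty$. The nonzero terms of $F_\zeta$ have $M^Tk=-\tau u+O(1)$ and $|k|\le C\tau|u|+O(1)$. So there are $O(\tau^m)$ of them. Their coefficients are bounded, and
\[
\ln|z^{k+l}|=u\cdot M^Tk+k\cdot y+O(1)\le-\tfrac12\tau|u|^2+O(1).
\]
Hence $F_0(z)=\lim F_\zeta(z)=0$. Thus $F_0$ vanishes on the open subset $X_j\cap\Log^{-1}\mathcal C_\epsilon$ of the irreducible variety $X_j$. Since $F_0|_{X_j}\ne0$, this subset is empty.

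\medskip\noindent $5\Rightarrow4$. If $\mathcal A(X)$ misses the open cone $\mathcal C_\epsilon$, then so does $\mathcal A_\infty(X)$.\epf

\subsection{Conditions on Frequencies and Coefficients}

\begin{cor}\label{groups}
Let $\Gamma$ be a finitely generated group that spans $\R^n$. The following are equivalent.
\begin{enumerate}
\item $\dv P$ is an FQ for every real-rooted $P\in\mathcal T_n^n$ with $\Omega(P)\subset\Gamma$.
\item $\Gamma$ meets every linear hyperplane in a discrete set.
\end{enumerate}
They hold when the $n\times n$ minors of $M$ are linearly independent over $\Q$, and hence for almost every $M$.
\end{cor}

\pf If 2 holds, then every subspace $E$ in Theorem \ref{thm1} is $\{0\}$, and Theorem \ref{thm2} gives 1.

If 2 fails, it fails for a hyperplane spanned by elements of $\Gamma$. After a linear change of variables this hyperplane is $\R^{n-1}\times\{0\}$ and $\Z^n\subset\Gamma$. A finitely generated subgroup of $\Q^{n-1}$ is discrete, so $\Gamma$ contains some $(\alpha,0)$ with $\alpha\notin\Q^{n-1}$. Example \ref{ex1} then violates 1.

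If the minors are independent, the Cauchy--Binet formula shows that $n$ elements of $\Gamma$ that are independent over $\Z$ are independent over $\R$. The same follows for fewer than $n$ elements, and this implies 2.\epf

The statement of Lawton and Tsikh becomes true when $\T^m$ is replaced by $\C^{*m}$ in the definition of uniform genericity.

\begin{cor}\label{repair}
If $P\in\mathcal T_n^n$ is real-rooted and $P_g$ is generic for every $g\in\C^{*m}$, then $\dv P$ is an FQ.
\end{cor}

\pf Otherwise Theorem \ref{thm2} and (\ref{trop}) give $0\ne Mu=\sum_{i\in I(p)}\theta_iv_i$. Passing to a smaller face, we may assume that all $\theta_i>0$. Set $t_i=\tau^{\theta_i}$, set the free coordinates equal to zero, and let $\tau\to0^+$. By (\ref{local}) there is $g\in\C^{*m}$ with $z^k=\tau^{-u\cdot M^Tk}(g^k+o(1))$ for each $k$. The leading terms of the equations $Q(z)=0$ give $(P_g)_{-u}(0)=0$, a contradiction.\epf

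The corollary applies if for every $u\ne0$ some component of $P_u$ is a single term. This is the case of unfolded Newton polytopes, so the statement of Proposition 10 of \cite{LT} is correct.

\subsection{Uniformly Generic Maps}

\begin{theo}\label{thm3}
Let $P\in\mathcal T_n^n$ be real-rooted and uniformly generic, and let $\mu=\dv P$. Then $\widehat\mu$ is the purely atomic measure $\sum_kc(k)\delta_{M^Tk}$, and $|\widehat\mu|(B_n(0,R))=O(R^m)$ as $R\to\infty$.
\end{theo}

\pf We first show that $\Lambda(P_g)$ is discrete for $g\in\T^m$. In \cite{LT} this is attributed to Gelfond. Suppose that $P_g(x_\nu+\ii y_\nu)=0$ with $x_\nu,y_\nu$ real and $|y_\nu|\to\infty$. Pass to a subsequence along which $g\psi(x_\nu)$ tends to some $g'\in\T^m$, and $(\omega-\omega')\cdot y_\nu$ has a limit in $[-\infty,\infty]$ for all $\omega,\omega'\in\Omega(P)$.

Let $y_\nu'$ be the orthogonal projection of $y_\nu$ onto the span of the differences $\omega-\omega'$ with finite limit. It converges to some $y$. For one large $\nu$ put $u:=y_\nu-y_\nu'\ne0$. Then $(\omega-\omega')\cdot u$ is zero, positive or negative according as the limit is finite, $+\infty$ or $-\infty$. Multiply each equation by $\exp(2\pi\omega\cdot y_\nu)$, where $\omega$ minimizes $u\cdot\omega$ among its frequencies, and pass to the limit. We get $(P_{g'})_u(\ii y)=0$, contrary to uniform genericity.

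So $\Im\Lambda(P_g)$ is bounded. On each irreducible component of $\Lambda(P_g)$ the function $|\exp(-\sum x_j^2)|$ tends to zero at infinity, so it attains a maximum and is constant. The component is therefore compact, hence a point. Lemma \ref{basic} now gives $\Lambda_g\subset\R^n$ for all $g\in\T^m$. This says that $\mathcal A(X)\cap M\R^n=\{0\}$.

By compactness there is $\epsilon>0$ such that $|h(z)|>\epsilon$ whenever $z\in X$ and $|\Log z|=1$. For $y\in\R^d$ with $|y|\le\epsilon$ put
\[
Z_y:=\{z\in X^\circ:h(z)=y,\ |\Log z|<1\}.
\]
For $y\ne0$, the union of the $Z_{ty}$ over $0<t<1$ is a relatively compact semianalytic submanifold of $Y_0$. Its boundary is $\pm(Z_y-Z)$ plus a chain in $D$. The form $z^{-k}\Theta$ is holomorphic of degree $d$ on $Y_0$, so it is closed and its pullback to each $D_i$ vanishes. By (C), $c(k)=\int_{Z_y}z^{-k}\Theta$. In particular the positive form $\Theta$ has mass $c(0)$ on $Z_y$.

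On $Z_y$ we have $\Log z=Mu+Ny$ with $|u|\le C$. Choosing $y$ with $y\cdot N^Tk=\epsilon|N^Tk|$ gives
\[
|c(k)|\le c(0)\min\bigl\{1,\ \exp\bigl(C|M^Tk|-\epsilon|N^Tk|\bigr)\bigr\}.
\]
The sum of the right side over $|M^Tk|\le R$ is $O(R^m)$. So (\ref{summation}) holds for every Schwartz function.\epf

\subsection{Systems with Any Number of Equations}

\begin{theo}\label{thm4}
Let $P\in\mathcal T_n^r$ be real-rooted, with $r$ arbitrary. Let $W$ be the Zariski closure of $\psi(\Lambda(P))$, and let $X$ be the union of its components of dimension $d$.
\begin{enumerate}
\item $\Lambda(P)\setminus\psi^{-1}(X)$ has density zero. If $X\ne\emptyset$, then the sum of its components is a real-rooted cycle, to which Theorems \ref{thm1} and \ref{thm2} apply.
\item $\Lambda(P)$ is the support of a positive FQ iff $W=X$ and $\mathcal A_\infty(W)\cap M\R^n=\{0\}$. The weights can then be chosen to be integers.
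\end{enumerate}
\end{theo}

\pf 1. We have $\psi^{-1}(W)=\Lambda(P)$, and every component of $W$ meets $\psi(\Lambda(P))$. This gives the second assertion. By (A) no component has dimension greater than $d$. Let $W'$ be the union of those of smaller dimension.

By (B), the number of points of $\psi^{-1}(W')$ in $x+[-1,1]^n$ is bounded. It is zero unless $\psi(x)$ lies in the compact set $(W'\cap\T^m)\,\psi([-1,1]^n)$, which has Haar measure zero. By equidistribution the mean of this number over $x$ is zero.

2. Sufficiency, with integer weights, follows from Theorem \ref{thm2}. Conversely, let $\mu'$ be a positive FQ with support $\Lambda(P)$. Fix $\phi\ge0$ with $\phi(0)>0$ and $\widehat\phi\in C_c^\infty(\R^n)$. Then $\phi*\mu'$ is a trigonometric polynomial, so $\mu'$ is translation bounded.

Suppose that $\psi(\lambda)\notin X$ for some $\lambda\in\Lambda(P)$. Take a Laurent polynomial $q$ that vanishes on $X$ but not at $\psi(\lambda)$. Then $\phi*(|q\circ\psi|^2\mu')$ is a nonnegative, nonzero trigonometric polynomial. By part 1 its mean is zero, which is impossible. So $W=X$, and the implication $3\Rightarrow4$ of Theorem \ref{thm2} finishes the proof.\epf

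\section{Conclusions and Research Questions}\label{sec7}

Wei \cite{Wei} proved that the supports of nonzero FQs with positive integer weights are exactly the nonempty sections of Lee--Yang varieties by matrices with positive maximal minors. Combined with this, Theorem \ref{thm4} shows that Question (5) of \cite{AKKV} has a positive answer for a real-rooted system precisely when $W$ has pure codimension $n$ and $\mathcal A_\infty(W)\cap M\R^n=\{0\}$. The first condition fails for overdetermined systems such as $\sin\pi x=\sin\pi\sqrt2\,x=0$. Example \ref{ex1} shows that the second can fail for a uniformly generic system of $n$ equations whose roots are simple, uniformly discrete and relatively dense.

Theorem \ref{thm1} describes the support of the Fourier transform in every case, but not its regularity. Theorem \ref{thm3} and Example \ref{ex2} leave the following open.

\begin{question}
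For which real-rooted $P\in\mathcal T_n^n$ is the Fourier transform of $\dv P$ a Radon measure?
\end{question}

The proof of Theorem \ref{thm1} lists finitely many possible directions $E$. It does not decide which of them occur.

\begin{question}
Are the directions of the maximal affine subspaces in $\Sigma(\dv P)$ determined by $M$ and the asymptotic cones of the components of $X$?
\end{question}

\end{document}
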